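\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\let\epsilon=\varepsilon
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathsf H}

\title[Band splitting at every rational flux]{Semiclassical band splitting at every rational flux in the infinite Chern band model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the lowest bands of the Tan--Devakul infinite Chern band model in the semiclassical limit, for every rational flux $B=2\pi p/q$. After an exponential rescaling, the first $q$ bands converge to those of the Harper matrix with flux $2\pi\bar p/q$, where $p\bar p\equiv1\bmod q$. For $q\geq3$ no two of them touch, so the Dirac point found by Guo for $q=2$ is exceptional. For even $q\geq4$ the middle gap vanishes to leading order. It is opened by tunneling through an intermediate well, and we compute its size, which is of order $e^{-2S/h}\log(1/h)$. For irrational flux we show that the first two bands are not exponentially close.
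\end{abstract}
\maketitle

\section{Introduction}

The infinite Chern band model of Tan--Devakul \cite{TD} describes an electron in a band of constant Berry curvature $B$, subject to a periodic potential. Guo--Zworski \cite{GZ} justified the passage to an effective Hamiltonian. For the cosine potential of strength $h^{-2}$, its rescaled Bloch fibers are
\begin{equation}\label{H}
H(k)=h^2|D_x-k|^2+\cos\bigl(x_1+B(D_{x_2}-k_2)\bigr)+\cos x_2,\qquad D=\tfrac1i\partial,
\end{equation}
acting on $L^2(\RR^2/2\pi\ZZ^2)$. We denote the eigenvalues by $E_1(k)\leq E_2(k)\leq\cdots$, where $k\in\RR^2/\ZZ^2$, and put
\[
g_j(h):=\min_k\bigl(E_{j+1}(k)-E_j(k)\bigr).
\]

Weak coupling, $h\gg1$, and the separable case $B\in2\pi\ZZ$ are treated in \cite{GZ}. For $B\in(2\ZZ+1)\pi$ and $h\to0$, Guo \cite{Guo} proved that
\begin{equation}\label{guo}
E_2(k)-E_1(k)=h^{\frac12}e^{-S/h}\Bigl(C\sqrt{\cos^2\pi k_1+\cos^2\pi k_2}+\OO(h)\Bigr),
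\end{equation}
and that the two bands meet conically at $(\frac12,\frac12)$. For $B=2\pi p/q$, \cite[\S A.3]{Guo} outlines the upper bound $E_q-E_1=\OO(e^{-c/h})$. That paper asks for a description of the lowest bands for general $B$, and whether $g_1(h)>0$ for small $h$ when $B\notin(2\ZZ+1)\pi$. We answer both questions for all $B\in2\pi\mathbb Q$.

Let $B=2\pi p/q$ with $(p,q)=1$ and $q\geq2$. Choose $\bar p$ with $p\bar p\equiv1\bmod q$, and put
\[
a:=2\pi/q,\qquad \beta:=2\pi\bar p/q .
\]
In the standard basis $(\mathbf b_n)_{n\in\ZZ/q\ZZ}$ of $\CC^q$, let $U_1\mathbf b_n=e^{iBn}\mathbf b_n$ and $U_2\mathbf b_n=\mathbf b_{n+1}$. Define
\begin{equation}\label{V}
V(x):=-\tfrac12\sum_{j=1}^2\bigl(e^{ix_j}U_j+e^{-ix_j}U_j^*\bigr)-E_*,\qquad \mu(x):=\min\Spec V(x),
\end{equation}
with $E_*$ chosen so that $\mu(0)=0$. We will see that $\mu\geq0$ and that $\mu(x)=\nu^2|x|^2+\OO(|x|^4)$ with $\nu>0$. The tunneling action is
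\[
S:=\int_0^a\sqrt{\mu(s,0)}\,ds .
\]
The \emph{dual Harper matrix} is
\begin{equation}\label{dual}
\HH(k):=-(X+X^*+Y+Y^*),\qquad X\mathbf b_n=e^{iak_1}\mathbf b_{n+1},\quad Y\mathbf b_n=e^{i(ak_2+\beta n)}\mathbf b_n .
\end{equation}
Its eigenvalues are denoted by $\epsilon_1(k)\leq\dots\leq\epsilon_q(k)$.

\begin{theo}\label{T1}
Let $B=2\pi p/q$ with $(p,q)=1$ and $q\geq2$. There exist
\[
E(h)=E_*+2\nu h+\OO(h^2),\qquad t(h)\sim h^{\frac12}e^{-S/h}(t_0+t_1h+\cdots),
\]
with $t_0>0$ given by \eqref{t0}, such that, uniformly in $k$ as $h\to0$,
\begin{equation}\label{main}
E_j(k)=E(h)+t(h)\epsilon_j(k)+\OO\bigl(e^{-2S/h}\log(1/h)\bigr),\qquad 1\leq j\leq q,
\end{equation}
and $E_{q+1}(k)\geq E(h)+\nu h/2$. Moreover:
\begin{enumerate}
\item If $1\le j<q$ and $2j\neq q$, then $g_j(h)/t(h)\to\min_k(\epsilon_{j+1}(k)-\epsilon_j(k))>0$.
\item If $q\geq4$ is even, and $d$ is the absolute value of the product of the nonzero eigenvalues of $\HH(\frac q4,\frac q4)$, then
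\begin{equation}\label{middle}
g_{q/2}(h)=\Bigl(\frac{2q\,t_0^2}{\nu d}\Bigl|\cot\frac{\pi\bar p}q\Bigr|+o(1)\Bigr)e^{-2S/h}\log(1/h).
\end{equation}
\item If $1\le j\leq q$, $2j\neq q$ and $h$ is small, then the Bloch bundle of the first $j$ bands has Chern number $-[jB/2\pi]$, where $[\,\cdot\,]$ is the nearest integer.
\end{enumerate}
In particular, if $q\geq3$ and $h$ is small, then $E_1(k),\dots,E_q(k)$ are simple for every $k$.
\end{theo}

We orient the Brillouin torus so that the first band has Chern number $-p$ for $B=2\pi p$, which is the sign in \cite{TD,GZ}. For $q=2$ we have $\epsilon_{1,2}=\mp2(\cos^2\pi k_1+\cos^2\pi k_2)^{1/2}$. Thus \eqref{main} contains \eqref{guo}, with $C=4t_0$, and gives the dependence on $k$ up to an exponentially small fraction of the bandwidth.

The exponential clustering disappears at irrational flux.

\begin{theo}\label{T2}
Let $B\notin2\pi\mathbb Q$. For every $j$ there is $C_j$ such that $E_j(k)-E_1(k)\leq C_jh^2$ for all $k$ and $h$. For every $\delta>0$ and all sufficiently small $h$,
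\[
E_2(0,k_2)-E_1(0,k_2)\geq e^{-\delta/h},\qquad k_2\in\RR .
\]
\end{theo}

For $B\in2\pi\ZZ$ one has $E_2-E_1=\sqrt2h+\OO(h^2)$ by \cite[\S A.2]{Guo}. Hence, for every real $B$,
\[
\lim_{h\to0}h\log\max_k\bigl(E_2(k)-E_1(k)\bigr)=
\begin{cases}-S<0,&B/2\pi\in\mathbb Q\setminus\ZZ,\\ 0,&\text{otherwise.}\end{cases}
\]

In Fourier variables, \eqref{H} is the Hofstadter model in a harmonic trap. Ozawa--Price--Carusotto \cite{OPC1}, \cite[Appendix~A]{OPC2} argued on physical grounds that a weak trap produces a Harper model with dual flux, and deduced the Chern number of the lowest band; see also \cite{ScSi}. The rounding of $B/2\pi$ was observed in \cite{TD}. Our reduction to a matrix potential follows \cite[\S A.3]{Guo}. The inequality $\mu(x)\geq\mu(x_1,0)+\mu(0,x_2)$ and the formula for $t_0$ extend those of \cite{Guo} for $q=2$. We use the interaction matrix method of Helffer--Sj\"ostrand \cite{HS} and Outassourt \cite{Ou}, and the results on Harper's matrix in \cite{vM,CEY,TKNN}. Hatsugai--Kohmoto \cite{HK} found that diagonal hopping opens the middle gap of the Harper model.

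The main difficulty is \eqref{middle}. The usual interaction matrix has an error $\OO(e^{-(2S-\epsilon)/h})$, which is larger than the gap, and the shortest paths between diagonal neighbors pass through other resonant wells. We therefore use the Dirichlet problem on a square whose sides pass exactly through the neighboring wells. We compare its ground state with a product of one-dimensional ground states, with no loss of powers of $h$. The comparison uses the diffusion associated with a ground state, an approach to tunneling that goes back to \cite{JMS}.

Section~\ref{s2} carries out this analysis for a class of matrix potentials. In Section~\ref{s3} we show that \eqref{V} belongs to the class, compute the effective matrix to second order, and prove Theorem~\ref{T1}. Section~\ref{s4} is independent of these and proves Theorem~\ref{T2}.

Our threshold for $h$ depends on $q$. We do not prove \cite[Conjecture~1]{Guo}, which asserts that $g_1(h)>0$ for all $h>0$ and all $B\notin(2\ZZ+1)\pi$. For irrational flux, Theorem~\ref{T2} does not decide whether $g_1(h)>0$ for all small $h$.

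\section{Semiclassical preliminaries}\label{s2}

Inner products are linear in the first argument. The letters $c,C$ denote positive constants independent of $h$ and $k$.

In this section $V$ is any real analytic Hermitian $q\times q$ matrix function on $\RR^2$, $q\geq1$, whose lowest eigenvalue $\mu$ has the following properties for some $a>0$.
\begin{enumerate}
\item[(A1)] The function $\mu$ is even and $a$-periodic in each variable, and
\[
\mu(x)=m(x_1)+m(x_2)+w(x).
\]
Here $m$ is analytic, even, $a$-periodic and positive off $a\ZZ$, with $m(s)=\nu^2s^2+\OO(s^4)$, $\nu>0$. The function $w$ is nonnegative. On the lines $x_j\in a\ZZ$, $w$ vanishes and $\mu$ is a simple eigenvalue.
\item[(A2)] There is a unitary matrix $C_1$ with $V(x_1+a,x_2)=C_1V(x)C_1^{-1}$. There is an analytic unit eigenvector $e(s)\in\RR^q$ of $V(s,0)$, with eigenvalue $m(s)$, such that $e(s+a)=C_1e(s)$.
\end{enumerate}
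The scalar potential $m(x_1)+m(x_2)$ also satisfies these assumptions. We put
\[
P:=-h^2\Delta+V,\qquad \Omega:=(-a,a)^2,\qquad \phi(s):=\int_0^{|s|}\sqrt m,\qquad S:=\phi(a).
\]
The function $\phi$ is analytic on $(-a,a)$, and $\phi(a/2)=S/2$.

\subsection{The one-dimensional ground state}
Let $\varphi>0$ be the normalized Dirichlet ground state of $-h^2\partial_s^2+m$ on $(-a,a)$, and let $\ell$ be its eigenvalue. The wells at the endpoints have Dirichlet energy $3\nu h+o(h)$. Thus the harmonic approximation \cite[Chapter~4]{DS} gives
\begin{equation}\label{harm}
\ell=\nu h+\OO(h^2),\qquad h^{\frac14}\varphi(\sqrt h\,y)\to(\nu/\pi)^{\frac14}e^{-\nu y^2/2}\ \text{ in }C^2_{\rm loc}.
\end{equation}
Put $v:=-h\varphi'/\varphi$, an odd function, and $\theta:=h^2\varphi(0)|\varphi'(a)|$. The Wronskian of $\varphi(s)$ and $\varphi(a-s)$ is constant, so
\begin{equation}\label{wr}
\varphi(s)\varphi(a-s)=\frac{\theta}{h\,(v(s)+v(a-s))},\qquad 0<s<a .
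\end{equation}

\begin{lemm}\label{ric}
For small $h$ and $0<s\leq a/2$,
\[
\begin{gathered}
v(s)\geq cs,\qquad v(a-s)\geq c(s+\sqrt h),\\
sv(s)=\nu s^2+\OO(s^4+h),\qquad sv(a-s)=\nu s^2+\OO(s^4+h).
\end{gathered}
\]
For $|s|\leq3a/4$ we have $h^C\leq e^{\phi(s)/h}\varphi(s)\leq h^{-C}$.
\end{lemm}

\begin{proof}
The function $y(\xi):=v(a-\xi)$ solves $hy'=m-\ell-y^2$, and $y\sim h/\xi$ as $\xi\to0$. Let $\xi_h:=\frac54\sqrt{h/\nu}$. Since $m\geq0$ and $\frac54<\frac\pi2$, Sturm comparison gives
\[
y(\xi)\geq\sqrt\ell\cot(\sqrt\ell\,\xi/h)\geq c\sqrt h,\qquad 0<\xi\leq\xi_h .
\]
On $[\xi_h,a-\xi_h]$ we have $m-\ell\geq ch$, so $y$ stays above a fixed multiple of $\sqrt h$. For $s\leq\xi_h$, \eqref{harm} gives $v(s)=\nu s(1+o(1))$. Hence $v(s)\geq c\min(s,\sqrt h)$ on $(0,a)$.

For $y_\pm:=\sqrt m\pm Kh/\sqrt m$ we compute
\[
hy_\pm'+y_\pm^2-m+\ell=h(\sqrt m)'(1\mp Kh/m)\pm2Kh+K^2h^2/m+\ell .
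\]
Fix a large $K$. For $y_+$ this expression is positive on $(0,a)$, and $y<y_+$ near $0$. For $y_-$ it is negative on the interval $\{m\geq Kh\}$, while $y_-\leq0<y$ on $\{m\leq Kh\}$. Thus $y_-\leq y\leq y_+$, that is, $|v-\sqrt m|\leq Kh/\sqrt m$ on $(0,a)$. These two bounds on $v$ give the displayed estimates. The last assertion follows by integrating $v/h$ from $\sqrt h$ to $|s|$ and using \eqref{harm}.
\end{proof}

\subsection{WKB construction along an axis}
Let $r$ be the analytic solution of
\begin{equation}\label{r}
\phi'r'+r^2=\tfrac12\partial_{x_2}^2\mu(s,0),\qquad r(0)=\nu .
\end{equation}
It exists and is unique near $0$ by the Briot--Bouquet theorem, since the linearization $\nu s\partial_s+2\nu$ is invertible on every monomial. It is even. The right side of \eqref{r} is bounded and at least $\nu^2$, so $r$ extends to $(-a,a)$ and $r\geq\nu$ there. Define an even function $\alpha>0$ on $(-a,a)$ by
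\begin{equation}\label{alpha}
\phi'(s)\alpha(s)^2=\frac{\nu^2s}\pi\exp\int_0^s\Bigl(\frac{2\nu-r(y)}{\phi'(y)}-\frac1y\Bigr)dy .
\end{equation}

\begin{prop}\label{wkb}
For small $h$, the Dirichlet realization of $P$ on $\Omega$ has exactly one eigenvalue $\lambda$ below $3\nu h$, and $\lambda=2\nu h+\OO(h^2)$. There are a corresponding normalized eigenfunction $u$ and a function $\tilde u=h^{-1/2}e^{-\Phi/h}A\in C_c^\infty(\Omega;\CC^q)$, $A\sim\sum h^jA_j$, such that
\[
u-\tilde u=\OO(h^\infty)\quad\text{in $H^1(\Omega)$ and locally uniformly.}
\]
On the support of $A$,
\[
\Phi=\phi(x_1)+\tfrac12r(x_1)x_2^2+\OO(|x_2|^3)\geq\phi(x_1)+cx_2^2 .
\]
For $|x_1|\leq3a/4$,
\[
A_0(x_1,0)=\alpha(x_1)e(x_1),\qquad (P-\lambda)\tilde u=\OO(h^\infty)e^{-\phi(x_1)/h}.
\]
\end{prop}

\begin{proof}
1. We count eigenvalues by IMS localization to discs of radius $h^{2/5}$ about the wells. In each disc, a smooth unitary matrix splits off the eigenvalue $\mu$. Conjugation by it changes $\|h\nabla f\|$ by $\OO(h\|f\|)$, and so changes energies of order $h$ by $\OO(h^{3/2})$. The other eigenvalues of $V$ are bounded away from zero there.

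By min-max, the eigenvalues of order $h$ are therefore given, up to $o(h)$, by the local models $-h^2\Delta+\nu^2|x|^2$. On the plane the first two levels are $2\nu h$ and $4\nu h$. At the eight wells on $\partial\Omega$ the model is a Dirichlet problem on a half-plane or a quadrant, with lowest level $4\nu h$ or $6\nu h$. Thus the first eigenvalue is $2\nu h+o(h)$ and the second is at least $4\nu h-o(h)$.

2. We construct $\Phi$ and $A_j$ as formal series in $x_2$, with coefficients analytic on $(-a,a)$. We use the following property of the regular singular equation $2\phi'f'+\gamma f=g$ with analytic $\gamma,g$. If $\gamma(0)>0$, it has a unique analytic solution. If $\gamma(0)=g(0)=0$, it has one for each value of $f(0)$.

In $|\nabla\Phi|^2=\mu$, the terms of degree at most two in $x_2$ are solved by $\phi+\frac12rx_2^2$. For $n\geq3$ the coefficient of $x_2^n$ solves an equation of the above form with $\gamma=2nr$.

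Extend $e$ to an analytic unit eigenvector $e(x)\in\CC^q$ near the axis, and write $A_j=\alpha_je+A_j^\perp$ with $A_j^\perp\perp e$ and $A_0^\perp=0$. For an eigenvalue $2\nu h+\sum_{i\geq2}\lambda_ih^i$ the transport equations are
\[
(V-\mu)A_{j+1}+(2\nabla\Phi\cdot\nabla+\Delta\Phi-2\nu)A_j=\Delta A_{j-1}+\sum_{i=1}^j\lambda_{i+1}A_{j-i},\qquad j\geq0,
\]
where $A_{-1}=0$. The component orthogonal to $e$ determines $A_{j+1}^\perp$. The component along $e$ is an equation for $\alpha_j$. Since $e$ is real on the axis, $\langle\nabla\Phi\cdot\nabla e,e\rangle$ vanishes there. Hence the coefficient of $x_2^n$ in $\alpha_j$ solves an equation with
\[
\gamma=\phi''+(2n+1)r-2\nu,\qquad \gamma(0)=2n\nu .
\]
For $j=n=0$ we take the solution \eqref{alpha}, which has $\alpha(0)^2=\nu/\pi$. For $j\geq1$ and $n=0$, the condition $g(0)=0$ determines $\lambda_{j+1}$.

3. Take Borel sums in $x_2$ and $h$. Cut off to a small neighborhood of the segment $|x_1|\leq3a/4$, $x_2=0$. Normalize in $L^2$; by Laplace's method the normalizing factor has an expansion $1+c_1h+\cdots$. Since $\OO(x_2^\infty)e^{-cx_2^2/h}=\OO(h^\infty)$, the residual is $\OO(h^\infty)$ everywhere and satisfies the weighted bound for $|x_1|\leq3a/4$. Step 1, the spectral theorem and elliptic estimates give the remaining claims.
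\end{proof}

\subsection{Comparison with the product state}
Write
\[
u(x)=\varphi(x_1)\varphi(x_2)F(x).
\]
The vector function $F$ extends continuously to the open sides of $\Omega$. By \eqref{harm} and Proposition~\ref{wkb}, for each fixed $R$,
\begin{equation}\label{center}
F(x)=e(0)+o(1),\qquad |x|\leq R\sqrt h .
\end{equation}
Put $W:=V-m(x_1)-m(x_2)$, so that $W\geq w\geq0$, and $\zeta:=(\lambda-2\ell)/h$, so that $0\leq\zeta\leq Ch$. The eigenvalue equation becomes
\[
\mathcal LF=(W/h-\zeta)F,\qquad \mathcal L:=\mathcal L_1+\mathcal L_2,\quad \mathcal L_j:=h\partial_{x_j}^2-2v(x_j)\partial_{x_j}.
\]
Let $Z_\tau$ be the diffusion with generator $\mathcal L$ started at $x\in\Omega$. Its coordinates are independent. Each is a ground state transform of a Dirichlet semigroup, so $Z$ never leaves $\Omega$. Define matrices $M_\tau$ by
\[
\dot M_\tau=-M_\tau\bigl(W(Z_\tau)/h-\zeta\bigr),\qquad M_0=I .
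\]

For fixed $h$ the function $F$ is bounded. Indeed, the Trotter formula bounds $e^{-\lambda}|u|$ by the Dirichlet heat semigroup of $-h^2\Delta+m(x_1)+m(x_2)$ at time one applied to $|u|$, and the kernel of that operator is at most $C_h\varphi(x_1)\varphi(x_2)$. It\^o's formula therefore gives, for every bounded stopping time $\sigma$,
\begin{equation}\label{FK}
F(x)=\EE\bigl[M_\sigma F(Z_\sigma)\bigr],\qquad \|M_\sigma\|\leq\exp\Bigl(\zeta\sigma-\frac1h\int_0^\sigma w(Z_\tau)\,d\tau\Bigr).
\end{equation}

\begin{prop}\label{bound}
We have $|F|\leq C$ on $\Omega$, uniformly for small $h$.
\end{prop}

\begin{proof}
By Lemma~\ref{ric}, if $R$ is large and $|x|\geq R\sqrt h$, then
\[
\mathcal L|x|=|x|^{-1}\bigl(h-2x_1v(x_1)-2x_2v(x_2)\bigr)\leq-c\sqrt h .
\]
Hence $(\mathcal L+\zeta+h)(1+K\sqrt h|x|)\leq0$ there, for a large fixed $K$. If $\sigma$ is the hitting time of the disc $|x|\leq R\sqrt h$, it follows that $\EE\,e^{(\zeta+h)(\sigma\wedge\tau)}\leq2$ for all $\tau$. Now \eqref{FK} gives
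\[
|F(x)|\leq2\sup_{|y|\leq R\sqrt h}|F(y)|+2e^{-h\tau}\sup_\Omega|F| .
\]
Let $\tau\to\infty$ and use \eqref{center}.
\end{proof}

\subsection{The tunneling coefficient}
Define
\begin{equation}\label{t}
\begin{split}
t&:=-h^2\int_{-a}^a\langle\partial_{x_1}u(a,y),C_1u(0,y)\rangle\,dy\\
&\phantom{:}=\theta\int_{-a}^a\langle F(a,y),C_1F(0,y)\rangle\varphi(y)^2\,dy .
\end{split}
\end{equation}

\begin{prop}\label{tun}
We have $t\sim h^{1/2}e^{-S/h}(t_0+t_1h+\cdots)$, where
\begin{equation}\label{t0}
t_0=\frac{a\nu^2}{\sqrt{\pi r(a/2)}}\exp\int_0^{a/2}\Bigl(\frac{2\nu-r(s)}{\sqrt{m(s)}}-\frac1s\Bigr)ds .
\end{equation}
The ratio $\kappa:=t/\theta$ has a positive limit as $h\to0$.
\end{prop}

\begin{proof}
1. Let $f:=(u-\tilde u)/\varphi(x_1)$ and $n(x_1):=\|f(x_1,\cdot)\|_{L^2(-a,a)}$. For $|x_1|\leq3a/4$, Proposition~\ref{wkb} and Lemma~\ref{ric} give
\[
h\mathcal L_1f=\bigl(-h^2\partial_{x_2}^2+m(x_2)+W+\ell-\lambda\bigr)f+\OO(h^\infty).
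\]
The operator in parentheses is at least $-h\zeta$. Hence $(\mathcal L_1+\zeta)n\geq-\OO(h^\infty)$ wherever $n>0$.

Choose $R$ so that $v\geq\sqrt h$ on $I:=[R\sqrt h,3a/4]$. At the left endpoint $n=\OO(h^\infty)$. At the right endpoint $n\leq h^{-C}$, by Proposition~\ref{bound} and Lemma~\ref{ric}. For any fixed $N$, the function
\[
\bar n(s):=h^N(1+s)+h^{-C}e^{(s-3a/4)/\sqrt h}
\]
satisfies $(\mathcal L_1+\zeta)\bar n\leq-h^{N+1/2}$ on $I$. Thus $n/\bar n$ cannot have an interior maximum greater than $1$, and $n\leq\bar n$ on $I$. The same argument applies for $x_1<0$. Elliptic estimates on the strips $|x_1\mp a/2|<h$ now show that $u-\tilde u$ and its $x_1$-derivative are $\OO(h^\infty e^{-S/2h})$ in $L^2$ of the lines $x_1=\pm a/2$.

2. The functions $u$ and $u^+(x):=C_1u(x_1-a,x_2)$ solve the same equation on $(0,a)\times(-a,a)$ and vanish for $x_2=\pm a$. Therefore
\[
h^2\int_{x_1=s}\bigl(\langle u,\partial_{x_1}u^+\rangle-\langle\partial_{x_1}u,u^+\rangle\bigr)dx_2
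\]
is independent of $s$. At $s=a$ it equals $t$. At $s=a/2$, Step 1 lets us replace $u$ by $\tilde u$, with error $\OO(h^\infty e^{-S/h})$. The phase is then $S+r(a/2)x_2^2+\OO(|x_2|^3)$, and $C_1e(-a/2)=e(a/2)$. Laplace's method gives the expansion, with
\[
t_0=2\phi'(a/2)\,\alpha(a/2)^2\sqrt{\pi/r(a/2)} .
\]
By \eqref{alpha} this is \eqref{t0}.

3. For the scalar potential $m(x_1)+m(x_2)$ we have $F=1$ and $t=\theta$. So $\theta$ has an expansion of the same form, with a positive leading coefficient.
\end{proof}

\subsection{The ground state near the neighboring wells}
We next describe $F$ near the midpoint of a side and near a corner. This determines the interaction between diagonal neighbors.

\begin{prop}\label{wells}
Fix $0<\delta<\frac12$ and let $h\to0$.
\begin{enumerate}
\item Uniformly for $|y|\leq h^\delta$, both $F(a,y)$ and $F(a-|y|,0)$ equal $\kappa\,C_1e(0)+o(1)$.
\item If $w(x)\geq cx_1^2x_2^2$ near $0$, then $F=o(1)$ uniformly on $[a-h^\delta,a)^2$.
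\end{enumerate}
\end{prop}

\begin{proof}
We call an event \emph{likely} if its probability tends to $1$ uniformly in the starting points considered. Put $L:=\log^2(1/h)$, so that $\|M_\tau\|\leq1+o(1)$ for $\tau\leq L+1$. By Proposition~\ref{bound}, we may discard the complement of a likely event in \eqref{FK} when $\sigma\leq L+1$.

1. We begin with estimates for one coordinate. Let $b=h^\epsilon$ with fixed $0<\epsilon<\frac12$. Write $Z_\tau=(a-\xi_\tau,\eta_\tau)$ and suppose that $\xi_0,|\eta_0|<b$. Let $\sigma$ and $\sigma'$ be the first times at which $\xi=b$ and $|\eta|=b$, respectively. For $\xi,|\eta|\leq b$, Lemma~\ref{ric} gives
\[
\mathcal L\xi^2\leq(4\nu+Cb^2)\xi^2+Ch,\qquad \mathcal L\eta^2\leq-(4\nu-Cb^2)\eta^2+Ch .
\]
Since $b^2L\to0$, we obtain for $\tau\leq L$
\begin{gather}
\EE\,\xi_{\tau\wedge\sigma}^2\leq C(\xi_0^2+h)e^{4\nu\tau},\qquad
\mathbb P(\sigma\leq\tau)\leq Cb^{-2}(\xi_0^2+h)e^{4\nu\tau},\label{xi}\\
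\EE[\eta_\tau^2;\tau<\sigma']\leq C(\eta_0^2e^{-4\nu\tau}+h),\qquad
\mathbb P(\sigma'\leq L)\leq b^{-2}(\eta_0^2+ChL).\label{eta}
\end{gather}
Let $N(\xi):=(\xi^2+Kh)^{-1/2}$. For $\xi\leq a/2$ we have $v(a-\xi)\geq c\xi$, so
\[
\frac{\mathcal LN}N\leq\frac{-h+3\xi^2/K-2c\xi^2}{\xi^2+Kh}\leq-c_1<0
\]
if $K=3/c$. Thus
\begin{equation}\label{super}
e^{c_1\tau}N(\xi_\tau)\ \text{ is a supermartingale until $\xi$ reaches $a/2$.}
\end{equation}
In particular, $\mathbb P(\sigma>L)\leq Ch^{-1/2}e^{-c_1L}\to0$.

2. For (1), take $b=h^{\delta/2}$. By continuity it suffices to consider interior starting points with $\xi_0,|\eta_0|\leq h^\delta$ for which $\xi_0\leq\sqrt h$ or $\eta_0=0$. In both cases
\begin{equation}\label{prod}
(\xi_0^2+h)\eta_0^2\leq2h^{1+2\delta}.
\end{equation}
By Step 1 it is likely that $\sigma\leq L<\sigma'$ and $e^{4\nu\sigma}\geq b^3/(\xi_0^2+h)$. The last inequality implies
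\begin{equation}\label{late}
\sigma\geq c\log(1/h),\qquad \eta_0^2e^{-4\nu\sigma}\leq2h^{1+\delta/2}.
\end{equation}
Put $\sigma_*:=\sigma\wedge\sigma'\wedge L$. By (A1), $w\leq C\xi^2\eta^2$ near $(a,0)$. Independence, \eqref{xi}, \eqref{eta} and \eqref{prod} give
\[
\frac1h\,\EE\int_0^{\sigma_*}w(Z_\tau)\,d\tau\leq\frac{CL}h\bigl((\xi_0^2+h)\eta_0^2+hb^2\bigr)\to0 .
\]

Let $e(x)$ be a smooth unit eigenvector for $\mu$ near $(a,0)$, equal to $e_+:=C_1e(0)$ at that point. With $\mathbf w$ the driving Brownian motion,
\[
d\bigl(Me(Z)\bigr)=M\bigl(\mathcal Le-(w/h-\zeta)e\bigr)d\tau+\sqrt{2h}\,M\nabla e\cdot d\mathbf w .
\]
Before time $\sigma_*$ we have $|\mathcal Le|\leq C(b+v(a-\xi))$. Since $2v(a-\xi)>0$ is the drift of $\xi$, its integral up to $\sigma_*$ has expectation at most $b$. Hence $M_{\sigma_*}e_+-e_+\to0$ in $L^1$.

The second eigenvalue of $W$ is bounded below near $(a,0)$. So the second exterior power of $M_{\sigma_*}$ has norm at most $2e^{-c\sigma_*/h}$, which tends to zero in probability. A contraction of rank one that fixes $e_+$ is the orthogonal projection onto $e_+$. By compactness, $M_{\sigma_*}$ tends to that projection in probability, and \eqref{FK} gives
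\begin{equation}\label{Fexit}
F(x)=\bigl\langle\EE\,F(a-b,\eta_\sigma),e_+\bigr\rangle e_++o(1).
\end{equation}

3. We claim that the law of $\eta_\sigma/\sqrt h$ tends to $\sqrt{\nu/\pi}\,e^{-\nu y^2}dy$ in total variation, uniformly in the starting point. Condition on a value of $\sigma\leq L$ satisfying \eqref{late}. This does not change the law of $\eta$. Fix $T>0$. By \eqref{eta} and \eqref{late}, the second moment of $\eta_{\sigma-T}/\sqrt h$ on the likely event $\{\sigma'>L\}$ is at most $C$ for small $h$, with $C$ independent of $T$.

The process $\eta/\sqrt h$ has constant diffusion coefficient $\sqrt2$, and its drift tends to $-2\nu y$ locally uniformly, by \eqref{harm}. Girsanov's theorem, applied up to the exit from a large interval, shows that over the last $T$ units of time its law is $o(1)$-close in total variation to that of the Ornstein--Uhlenbeck process. Letting $T\to\infty$ after $h\to0$ proves the claim.

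Since $F$ is bounded, \eqref{Fexit} becomes $F(x)=\kappa_he_++o(1)$ with $\kappa_h$ independent of $x$. Insert this in \eqref{t}, and use \eqref{harm} and \eqref{center}. We get $\kappa=\kappa_h+o(1)$, which proves (1).

4. For (2), write $Z=(a-\xi^{(1)},a-\xi^{(2)})$. The estimates for $\xi$ apply to both coordinates. Take $b=h^\epsilon$ with $\epsilon>0$ small, and now let $\sigma$ be the first time at which one of the $\xi^{(i)}$ equals $b$. Put $\tau_1:=\frac\delta{4\nu}\log(1/h)$. By Step 1 it is likely that $\tau_1\leq\sigma\leq L$. By \eqref{xi}, applied from time $\sigma$ with $\sqrt b$ in place of $b$, it is likely that both $\xi^{(i)}$ stay below $\sqrt b$ until time $\sigma+1$.

A positive supermartingale exceeds $b^{-1}$ times its initial value with probability at most $b$. Apply this to \eqref{super} from time $0$ for both coordinates, and from time $\sigma$ for the coordinate that reached $b$. It is therefore likely that, throughout $[\sigma,\sigma+1]$,
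\[
\min_i(\xi^{(i)})^2+Kh\geq Kh\,b^2e^{2c_1\tau_1},\qquad \max_i(\xi^{(i)})^2+Kh\geq b^4 .
\]
For small $\epsilon$ the terms $Kh$ on the left are negligible, and $w(Z_\tau)/h\geq cb^6e^{2c_1\tau_1}\to\infty$ on that interval. Hence $M_{(\sigma\wedge L)+1}\to0$ in probability, and \eqref{FK} gives (2).
\end{proof}

\section{The lowest bands at rational flux}\label{s3}

\subsection{Reduction and convexity}
From now on $V$ is given by \eqref{V}, with $q\geq2$. We have $U_1U_2=e^{iB}U_2U_1$. Put $C_1:=U_2^{-\bar p}$, $C_2:=U_1^{\bar p}$ and
\[
T_1f(x):=C_1f(x_1-a,x_2),\qquad T_2f(x):=C_2f(x_1,x_2-a).
\]
Since $C_jU_jC_j^{-1}=e^{ia}U_j$, both operators commute with $P$. They satisfy
\[
T_1T_2=e^{i\beta}T_2T_1 .
\]
A finite Fourier transform $\mathsf R$ conjugates $(U_1,U_2)$ to $(U_2,U_1^{-1})$. The rotation $\mathcal Rf(x):=\mathsf Rf(x_2,-x_1)$ then commutes with $P$, and
\begin{equation}\label{rot}
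\mathcal RT_1\mathcal R^{-1}=T_2,\qquad \mathcal RT_2\mathcal R^{-1}=T_1^{-1}.
\end{equation}
Let
\[
\mathcal H_k:=\bigl\{f\in L^2_{\rm loc}(\RR^2;\CC^q):T_1^qf=e^{2\pi ik_1}f,\ T_2f=e^{iak_2}f\bigr\},
\]
with the norm of $L^2([0,2\pi]\times[0,a])$.

\begin{prop}\label{red}
The operator $H(k)-E_*$ is unitarily equivalent to $P$ on $\mathcal H_k$. The potential $V$ satisfies {\rm(A1)} and {\rm(A2)}, and $w(x)\geq cx_1^2x_2^2$ near $0$.
\end{prop}

\begin{proof}
1. The formula
\begin{equation}\label{iota}
\iota_k\bigl(e^{in\cdot x}\bigr):=\sqrt q\,(-1)^{n_1+n_2}e^{iBk_2n_1}e^{i(n-k)\cdot x}\,\mathbf b_{n_2},\qquad n\in\ZZ^2,
\end{equation}
defines a unitary map from $L^2(\RR^2/2\pi\ZZ^2)$ onto $\mathcal H_k$. It carries $|D-k|^2$, $e^{i(x_1+B(D_{x_2}-k_2))}$ and $e^{ix_2}$ to $-\Delta$, $-e^{ix_1}U_1$ and $-e^{ix_2}U_2$, respectively.

2. Put $\varrho(s):=1-\cos qs$ and $f(E):=-2^{q-1}\det(V(0)-E)$. Chambers' formula \cite{Ch} states that
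\[
2^{q-1}\det(V(x)-E)=\varrho(x_1)+\varrho(x_2)-f(E).
\]
Taking $x=(a/2,a/2)$ gives $4-f(E)=2^{q-1}\prod_j(s_j-E)$ with real $s_1\leq\dots\leq s_q$. Since $q\geq2$, we get $f'>0$ and $f''<0$ on $(-\infty,s_1)$. Let $G:(-\infty,4]\to(-\infty,s_1]$ be the inverse function. It is analytic on $(-\infty,4)$, with $G'>0$ and $G''>0$. We conclude that
\[
\mu(x)=G\bigl(\varrho(x_1)+\varrho(x_2)\bigr),\qquad G(0)=0,
\]
and that $\mu$ is simple where $\varrho(x_1)+\varrho(x_2)<4$. Thus (A1) and the lower bound on $w$ hold with
\[
m=G\circ\varrho,\qquad \nu^2=\tfrac12q^2G'(0),\qquad w(x)=\int_0^{\varrho(x_1)}\!\!\int_0^{\varrho(x_2)}G''(y+y')\,dy\,dy' .
\]

3. The matrix $V(s,0)$ is real and irreducible, with nonpositive off-diagonal entries. Let $e(s)$ be its positive unit Perron--Frobenius eigenvector. Since $C_1$ is a permutation matrix, uniqueness gives $e(s+a)=C_1e(s)$.
\end{proof}

The torus $\RR^2/(2\pi\ZZ\times a\ZZ)$ contains $q$ wells. Step 1 of the proof of Proposition~\ref{wkb} shows that, for small $h$ and all $k$, the operator $P$ on $\mathcal H_k$ has exactly $q$ eigenvalues below $3\nu h$. Let $\Pi_k$ be the corresponding spectral projection.

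\subsection{The effective matrix to second order}
Put
\begin{equation}\label{K}
\mathsf K(k):=(X+X^*)(Y+Y^*)+(Y+Y^*)(X+X^*),\qquad t':=\frac{t^2\log(1/h)}{4\nu h}.
\end{equation}

\begin{prop}\label{eff}
The coefficient $t$ is real. The range of $\Pi_k$ has an orthonormal basis, continuous and $q\ZZ^2$-periodic in $k$, in which $P-\lambda$ has the matrix
\begin{equation}\label{M}
\mathsf M(k)=t\,\HH(k)-t'\,\mathsf K(k)+t''\,\HH(k)^2+o(t').
\end{equation}
Here $t''=\OO(t')$ is real and independent of $k$, and the error is uniform in $k$.
\end{prop}

\begin{proof}
1. Extend $u$ by zero, and let
\[
Q(f,g):=\int h^2\langle\nabla f,\nabla g\rangle+\langle(V-\lambda)f,g\rangle .
\]
We write $Q$ for the integral over $\RR^2$ and $Q_k$ for the form on $\mathcal H_k$. Since $u\in H^2(\Omega)$, Green's formula gives
\begin{equation}\label{green}
Q(u,g)=h^2\int_{\partial\Omega}\langle\partial_{\mathbf n}u,g\rangle,\qquad g\in H^1_{\rm loc}.
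\end{equation}
For compactly supported $f$ define $J_k(f):\CC^q\to\mathcal H_k$ by
\[
J_k(f)\mathbf b_n:=e^{-iak_1n}\sum_{l,j\in\ZZ}e^{-2\pi ik_1l-iak_2j}\,T_1^{ql}T_2^jT_1^nf .
\]
Then $J_k(T_1f)=J_k(f)X$ and $J_k(T_2f)=J_k(f)Y$. Let $\mathsf G$ and $\mathsf Q$ be the matrices of the inner product and of $Q_k$, pulled back by $J:=J_k(u)$. Unfolding the sums gives
\begin{equation}\label{unfold}
\mathsf G=\sum_{l,j}\langle u,T_1^lT_2^ju\rangle\,Y^jX^l,\qquad \mathsf Q=\sum_{l,j}Q(u,T_1^lT_2^ju)\,Y^jX^l .
\end{equation}
Only $|l|,|j|\leq1$ contribute, because the other translates of $\Omega$ are disjoint from $\Omega$.

2. Since $\lambda$ is simple, $u$ is an eigenvector of $\mathcal R$. By \eqref{rot}, the four numbers $Q(u,T_j^{\pm1}u)$ are equal. They come in complex conjugate pairs, so they are real. By \eqref{green} and \eqref{t} they equal $-t$. Also $Q(u,u)=0$.

In the same way the four numbers $\langle u,T_j^{\pm1}u\rangle$ have a common real value $\gamma$. By \eqref{wr} and Lemma~\ref{ric},
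\[
\int_0^a\varphi(s)\varphi(a-s)\,ds\leq C\theta h^{-1}\log(1/h)\leq Ct'/t .
\]
Proposition~\ref{bound} therefore gives
\begin{equation}\label{gram}
\mathsf G=I-\gamma\HH+\OO\bigl((t'/t)^2\bigr),\qquad \gamma=\OO(t'/t).
\end{equation}

3. We compute the diagonal interaction. Two half-sides of $\Omega$ contribute to \eqref{green}, and by \eqref{wr}
\[
Q(u,T_1T_2u)=-\frac{\theta^2}h\int_0^a\frac{\Theta(y)\,dy}{v(y)+v(a-y)},
\]
where
\[
\Theta(y):=\langle F(a,y),C_1C_2F(0,y-a)\rangle+\langle F(y,a),C_1C_2F(y-a,0)\rangle .
\]
Rotating Proposition~\ref{wells}(1) by $\mathcal R$ gives its analogue at the midpoint of each side. The value of $F$ at the well reached by $T_j^{\pm1}$ is $\kappa C_j^{\pm1}e(0)+o(1)$. Fix a small $\delta>0$. For $y\leq h^\delta$ we obtain
\[
\Theta(y)=\kappa^2\bigl(1+\langle C_2e(0),C_1C_2C_1^{-1}e(0)\rangle\bigr)+o(1)=\kappa^2(1+e^{-i\beta})+o(1).
\]
For $y\geq a-h^\delta$ we have $\Theta(y)=o(1)$, by Proposition~\ref{wells}(2). Everywhere $|\Theta|\leq C$.

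By Lemma~\ref{ric}, the integral of $(v(y)+v(a-y))^{-1}$ over each of these two end intervals is
\[
\frac1{2\nu}\Bigl(\frac12-\delta\Bigr)\log(1/h)+\OO(1).
\]
Over the middle interval it is at most $C\delta\log(1/h)+C$. Letting $h\to0$ and then $\delta\to0$ gives
\[
Q(u,T_1T_2u)=-t'\bigl(1+e^{-i\beta}+o(1)\bigr).
\]
Since $YX=e^{i\beta}XY$, this term contributes $-t'(YX+XY+o(1))$ to \eqref{unfold}. The other three diagonal terms follow from \eqref{rot}. Thus
\begin{equation}\label{form}
\mathsf Q=t\,\HH-t'\,\mathsf K+o(t').
\end{equation}

4. It remains to project onto the range of $\Pi_k$. For $g$ in the form domain of $P$ on $\mathcal H_k$, put $\|g\|_1^2:=\|h\nabla g\|^2+h\|g\|^2$. Proposition~\ref{bound}, \eqref{harm} and the trace inequality give
\[
\|h^2\partial_{\mathbf n}u\|_{L^2(\partial\Omega)}\leq C\theta h^{\frac14},\qquad \|g\|_{L^2(\partial\Omega)}\leq Ch^{-\frac34}\|g\|_1 .
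\]
The second bound also holds on translates of $\partial\Omega$. By \eqref{green}, $|Q_k(Jz,g)|\leq C\theta h^{-1/2}|z|\,\|g\|_1$ for $z\in\CC^q$. Take $g=(1-\Pi_k)Jz$. The spectral gap gives
\[
c\|g\|_1^2\leq Q_k(g,g)=Q_k(Jz,g).
\]
Hence $Q_k(g,g)\leq C\theta^2h^{-1}|z|^2$ and $\|g\|^2\leq C\theta^2h^{-2}|z|^2$.

Since $\theta^2/h=o(t')$, both \eqref{gram} and \eqref{form} remain true when $J$ is replaced by $\Pi_kJ$. With these new matrices we take the basis $\Pi_kJ\mathsf G^{-1/2}\mathbf b_n$. Then $\mathsf M=\mathsf G^{-1/2}\mathsf Q\mathsf G^{-1/2}$, which is \eqref{M} with $t''=t\gamma$.
\end{proof}

\subsection{Gaps and Chern numbers}
We use two known properties of the Harper matrix \eqref{dual}.
\begin{enumerate}
\item[(H1)] The ranges of $\epsilon_1,\dots,\epsilon_q$ are pairwise disjoint, except that for even $q$ the two middle ones touch at $0$ \cite{vM,CEY}. By Chambers' formula, $\det\HH(k)=4(-1)^{q/2}-2\cos2\pi k_1-2\cos2\pi k_2$ for even $q$. So the touching occurs only at $k_*:=(\frac q4,\frac q4)$ modulo $\ZZ^2$.
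\item[(H2)] For $2j\neq q$, the first $j$ eigenvectors of $\HH(k)$ span a bundle $\mathsf E_j$ over $\RR^2/q\ZZ^2$. This torus consists of $q$ magnetic Brillouin zones, so $c_1(\mathsf E_j)=q\sigma_j$, where $\sigma_j$ is the Hall conductance up to sign. It satisfies $|\sigma_j|\leq q/2$ \cite{TKNN}; see also \cite{AKY}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T1}]
1. Put $E(h):=E_*+\lambda$. Propositions~\ref{tun} and~\ref{eff} give \eqref{main}, and $E_{q+1}\geq E_*+3\nu h$. Part (1) follows from (H1).

2. Let $q=2n\geq4$. Then $\bar p$ is odd, so $X^nY^n$ anticommutes with $X$ and $Y$. Let $\Gamma$ be a scalar multiple of it, independent of $k$, with $\Gamma^2=I$. It anticommutes with $\HH$ and commutes with $\mathsf K$.

The middle eigenvalues of $\HH(k)$ are $\pm\epsilon(k)$. By (H1) they are uniformly separated from the others. Let $\pi_k$ be their spectral projection. The involution $\Gamma$ has eigenvalues $1$ and $-1$ on its range; this is clear for $k\neq k_*$ and follows at $k_*$ by continuity. In an eigenbasis of $\Gamma$, the compression of $\HH$ is off-diagonal, that of $\mathsf K$ is diagonal, and that of $\HH^2$ is scalar. First order perturbation theory applied to \eqref{M} gives, uniformly in $k$,
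\[
E_{n+1}(k)-E_n(k)=2\sqrt{t^2\epsilon(k)^2+(t')^2\mathfrak m(k)^2}+o(t'),\qquad \mathfrak m(k):=\tfrac12\tr(\Gamma\pi_k\mathsf K).
\]
Since $t'/t\to0$ and $\epsilon$ vanishes only at $k_*$,
\begin{equation}\label{gn}
g_n(h)=2t'\bigl(|\mathfrak m(k_*)|+o(1)\bigr).
\end{equation}

3. We evaluate $\mathfrak m(k_*)$ by means of Gaussian binomial coefficients, which were used for Harper's matrix in \cite{CEY}. Let $f$ be the monic polynomial of degree $q-2$ whose roots are the nonzero eigenvalues of $\HH(k_*)$. Then $\pi_{k_*}=f(\HH)/f(0)$ and $|f(0)|=d$.

We have $\tr(\Gamma X^lY^j)=0$ unless $l\equiv j\equiv n\bmod q$. The product $f(\HH)\mathsf K$ is a combination of words of length at most $q$ in $X^{\pm1},Y^{\pm1}$. So only the four monomials $X^{\pm n}Y^{\pm n}$ in $\HH^{q-2}\mathsf K$ contribute to the trace.

Suppose $A'A=\omega AA'$, where $\omega$ is a primitive $q$th root of unity. The coefficient of $A^n(A')^n$ in $(A+A')^{q-2}(AA'+A'A)$ is
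\[
c(\omega)=(1+\omega)\,\omega^{n-1}\prod_{l=1}^{n-1}\frac{1-\omega^{q-1-l}}{1-\omega^l}
=2(-1)^{n-1}\omega^{-n(n-1)/2}\,\frac{1+\omega}{1-\omega},
\]
where we used $\omega^n=-1$. In particular $c(\omega^{-1})=(-1)^nc(\omega)$. At $k_*$ we have $X^{-n}=(-1)^nX^n$ and $Y^{-n}=(-1)^nY^n$. Each of the four contributions is therefore $c(e^{i\beta})X^nY^n$. Hence
\[
|\mathfrak m(k_*)|=\frac{4q\,|c(e^{i\beta})|}{2d}=\frac{4q}d\Bigl|\cot\frac{\pi\bar p}q\Bigr| .
\]
This is nonzero because $(\bar p,q)=1$ and $q>2$. With \eqref{gn} and \eqref{K} it proves \eqref{middle}.

4. Let $\mathcal E_j$ be the Bloch bundle of the first $j$ bands, with the identification $(k,f)\sim(k+l,e^{il\cdot x}f)$, $l\in\ZZ^2$. From \eqref{iota},
\[
\iota_{k+(q,0)}\,e^{iqx_1}=(-1)^qe^{2\pi ipk_2}\,\iota_k,\qquad \iota_{k+(0,q)}\,e^{iqx_2}=(-1)^q\,\iota_k .
\]
These scalar factors define a line bundle $\Lambda$ over $\RR^2/q\ZZ^2$. The first one winds $pq$ times as $k_2$ runs through $[0,q]$, so $c_1(\Lambda)=-pq$. The sign is fixed by our choice of orientation: for $q=1$ the operator $P$ is scalar and real, its first band is topologically trivial, and $\mathcal E_1\cong\Lambda$.

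By Proposition~\ref{eff}, $\mathsf M/t\to\HH$ uniformly, in a $q\ZZ^2$-periodic basis. For $2j\neq q$ and small $h$, the pull-back of $\mathcal E_j$ to $\RR^2/q\ZZ^2$ is therefore isomorphic to $\mathsf E_j\otimes\Lambda$. This gives
\[
q^2c_1(\mathcal E_j)=q\sigma_j-jpq .
\]
By (H2), $|c_1(\mathcal E_j)+jp/q|\leq\frac12$. Since $jp/q\notin\ZZ+\frac12$ when $1\le j\le q$ and $2j\neq q$, part (3) follows.
\end{proof}

\section{Irrational flux}\label{s4}

We use a Fourier series in $x_2$ only, with the phases $(-1)^{n_1+n_2}e^{iBk_2n_1}$ of \eqref{iota}. This identifies $H(k)$ with the operator on $L^2(\RR/2\pi\ZZ;\ell^2(\ZZ))$ given by
\[
\begin{gathered}
H(k)=h^2(D_x-k_1)^2+h^2(n-k_2)^2+\mathcal A(x),\\
(\mathcal A(x)\psi)_n=-\cos(x+Bn)\psi_n-\tfrac12(\psi_{n+1}+\psi_{n-1}).
\end{gathered}
\]
The unitary operators $S_1\psi=e^{ix}\psi$ and $(S_2\psi)_n(x)=\psi_{n-1}(x+B)$ satisfy $S_2S_1=e^{iB}S_1S_2$. For $l\in\ZZ^2$, the operator $S^l:=S_1^{l_1}S_2^{l_2}$ conjugates $H(k)$ to $H(k+l)$. We may assume that $k\in[0,1]^2$.

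\begin{proof}[Proof of Theorem~\ref{T2}]
1. Fix $j$. We claim that there is $R$ such that, for every unit vector $\psi$, the Gram matrix of $(S^l\psi)_{|l|\leq R}$ has at least $j$ eigenvalues greater than $1/R$. Otherwise choose a counterexample for each integer $R$, and pass to a subsequence along which all entries converge. By interlacing, the limit is a nonzero positive semidefinite kernel on $\ZZ^2$ of rank less than $j$. The Hilbert space it defines carries unitary operators with $S_2S_1=e^{iB}S_1S_2$. Taking determinants contradicts $B\notin2\pi\mathbb Q$.

Let $k^0\in[0,1]^2$ minimize $E_1$, and let $\psi$ be a normalized ground state of $H(k^0)$. The quadratic polynomial $k\mapsto\langle H(k)\psi,\psi\rangle$ is minimal at $k^0$, so it equals $E_1(k^0)+h^2|k-k^0|^2$. The nonnegative form $H(k)-E_1(k^0)$ thus has the value $h^2|k-l-k^0|^2$ on $S^l\psi$. The claim and min-max give $E_j(k)\leq E_1(k^0)+C_jh^2$.

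2. Now let $k_1=0$ and fix $0<\delta<1$. For irrational flux the spectrum of the almost Mathieu operator $\mathcal A(x)$ is independent of $x$. Let $E_*$ be its minimum. We have $E_1\geq E_*$, and fixed smooth trial functions with finitely many nonzero components give $E_1\to E_*$. By Step 1, $E_2\to E_*$ as well.

By the Perron--Frobenius theorem, the normalized ground state $\psi$ can be taken strictly positive. Let $\chi\perp\psi$ be a real normalized eigenfunction for $E_2$. Then $\|h(n-k_2)\psi\|$ and $\|h(n-k_2)\chi\|$ tend to zero. So both functions have mass $1-o(1)$ in
\[
\Sigma:=(\RR/2\pi\ZZ)\times\{|n|\leq\delta/h\}.
\]

3. We show that $\log\psi$ has oscillation at most $C\delta/h$ on $\Sigma$ for small $h$, with $C$ independent of $\delta$. For $|n|\leq1/h+1$ the eigenvalue equation gives
\[
(-h^2\partial_x^2+9)\psi_n\geq\tfrac12(\psi_{n+1}+\psi_{n-1}).
\]
The inverse of the operator on the left has kernel $e^{-3|x-y|/h}/6h$. It follows first that $|\psi_n'|\leq3\psi_n/h$, and then that
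\begin{equation}\label{vert}
\psi_n(x)\geq\tfrac1{36}\psi_{n\pm1}(x),\qquad |n|\leq1/h .
\end{equation}

By compactness there is $R=R(\delta)$ such that, for every $x_0$, the restriction of $\mathcal A(x_0)$ to $|n|\leq R$ has lowest eigenvalue at most $E_*+\delta^2$. Let $z$ be its nonnegative unit eigenvector, and put $f(x):=\sum_{|n|\leq R}z_n\psi_n(x)$. Pair the eigenvalue equation with $z$. The terms containing $\psi_{\pm(R+1)}$ are nonpositive, so for $|x-x_0|\leq\delta^2$ and small $h$,
\[
h^2f''\leq\bigl(\delta^2+|x-x_0|+h^2(R+1)^2\bigr)f\leq4\delta^2f .
\]
Thus $y=f'/f$ satisfies $y'\leq(2\delta/h)^2-y^2$. Comparison with the hyperbolic cotangent from each endpoint gives $|y|\leq2\delta/h+2/\delta^2$ for $|x-x_0|\leq\delta^2/2$.

By \eqref{vert}, $|\log(f/\psi_0)|\leq C_\delta$. Covering the circle by such intervals shows that $\log\psi_0$ has oscillation at most $C\delta/h+C_\delta$. Another application of \eqref{vert} gives the assertion on $\Sigma$.

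4. Put $g=\chi/\psi$. The ground state representation gives
\[
E_2-E_1\geq\sum_n\int\Bigl(h^2\psi_n^2|g_n'|^2+\tfrac12\psi_n\psi_{n+1}|g_{n+1}-g_n|^2\Bigr)dx .
\]
Let $\bar g$ be the mean of $g$ on $\Sigma$. The Poincar\'e inequality on this product of a circle and a path yields
\[
E_2-E_1\geq ch^2\bigl(\min_\Sigma\psi\bigr)^2\|g-\bar g\|_{L^2(\Sigma)}^2
\geq ch^2\Bigl(\frac{\min_\Sigma\psi}{\max_\Sigma\psi}\Bigr)^2\|\chi-\bar g\psi\|_{L^2(\Sigma)}^2 .
\]
By Step 2 the last squared norm is at least $\frac12$. By Step 3 we obtain $E_2-E_1\geq ch^2e^{-C\delta/h}$, uniformly in $k_2$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKY} J.~E. Avron, O. Kenneth and G. Yehoshua, \emph{A numerical study of the window condition for Chern numbers of Hofstadter butterflies}, arXiv:1308.3334.

\bibitem{Ch} W.~G. Chambers, \emph{Linear-network model for magnetic breakdown in two dimensions}, Phys. Rev. \textbf{140} (1965), A135--A143.

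\bibitem{CEY} M.-D. Choi, G.~A. Elliott and N. Yui, \emph{Gauss polynomials and the rotation algebra}, Invent. Math. \textbf{99} (1990), 225--246.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{Guo} T. Guo, \emph{Semiclassical band splitting in the infinite Chern band model}, arXiv:2610.21462.

\bibitem{GZ} T. Guo and M. Zworski, \emph{A mathematical study of periodic band inversion}, arXiv:2605.08481.

\bibitem{HK} Y. Hatsugai and M. Kohmoto, \emph{Energy spectrum and the quantum Hall effect on the square lattice with next-nearest-neighbor hopping}, Phys. Rev. B \textbf{42} (1990), 8282--8294.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

\bibitem{JMS} G. Jona-Lasinio, F. Martinelli and E. Scoppola, \emph{New approach to the semiclassical limit of quantum mechanics I}, Comm. Math. Phys. \textbf{80} (1981), 223--254.

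\bibitem{vM} P. van Mouche, \emph{The coexistence problem for the discrete Mathieu operator}, Comm. Math. Phys. \textbf{122} (1989), 23--33.

\bibitem{Ou} A. Outassourt, \emph{Comportement semi-classique pour l'op\'erateur de Schr\"odinger \`a potentiel p\'eriodique}, J. Funct. Anal. \textbf{72} (1987), 65--93.

\bibitem{OPC1} T. Ozawa, H.~M. Price and I. Carusotto, \emph{Momentum-space Harper--Hofstadter model}, arXiv:1411.1203.

\bibitem{OPC2} T. Ozawa, H.~M. Price and I. Carusotto, \emph{Quantum Hall effect in momentum space}, arXiv:1602.07523.

\bibitem{ScSi} T. Scaffidi and S.~H. Simon, \emph{Exact solutions of fractional Chern insulators: interacting particles in the Hofstadter model at finite size}, arXiv:1407.1321.

\bibitem{TD} T. Tan and T. Devakul, \emph{Parent Berry curvature and the ideal anomalous Hall crystal}, arXiv:2403.04196.

\bibitem{TKNN} D.~J. Thouless, M. Kohmoto, M.~P. Nightingale and M. den Nijs, \emph{Quantized Hall conductance in a two-dimensional periodic potential}, Phys. Rev. Lett. \textbf{49} (1982), 405--408.

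\end{thebibliography}
\end{document}
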